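\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath, amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Homotopy invariance of relative $\eta$-invariants]{Homotopy invariance of relative $\eta$-invariants via Lagrangian boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Keswani's theorem on the homotopy invariance of relative $\eta$-invariants. The twisted signatures of a suitable bordism are shown to be the signatures of one invertible self-adjoint matrix over the full group $C^*$-algebra. This makes higher Atiyah-Patodi-Singer theory and analytic surgery groups unnecessary.
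\end{abstract}

\maketitle

\section*{Introduction}

The relative $\eta$-invariant of Atiyah, Patodi and Singer \cite{APS2} measures how the spectral asymmetry of the signature operator changes under twisting by a flat bundle. Lens spaces show that it is not a homotopy invariant in general. Our purpose is to give a short proof of the following result of Keswani \cite[Theorem 1.2]{Kes}. Here and below, $C^*\Gamma$ is the full group $C^*$-algebra.

\begin{theorem}
\label{main}
Let $\Gamma$ be a torsion-free discrete group for which the assembly map $\mu:K_*(B\Gamma)\to K_*(C^*\Gamma)$ is bijective, and let $\sigma:\Gamma\to U(k)$ be a representation. If $h:M'\to M$ is an orientation preserving homotopy equivalence of closed, oriented, odd-dimensional Riemannian manifolds, then for every map $u:M\to B\Gamma$,
\[\rho_\sigma(M',u\circ h)=\rho_\sigma(M,u).\]
\end{theorem}

Every finite-dimensional unitary representation of $\pi_1(M)$ that factors through $\Gamma$ comes from such a pair $(u,\sigma)$.

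Special cases are due to Neumann \cite{Neu} and Mathai \cite{Mat}, and Weinberger \cite{Wei} obtained the same conclusion from an $L$-theoretic hypothesis. The earlier proofs of Theorem \ref{main} develop a theory of secondary invariants over $C^*\Gamma$. Keswani relates $\rho_\sigma$ to the winding number of a loop of invertible operators. Piazza-Schick \cite{PS} use a higher Atiyah-Patodi-Singer theorem for perturbed operators, followed by a limit argument that removes the perturbation. Higson-Roe \cite{HReta} extend $\rho_\sigma$ to their analytic structure group. Deeley-Goffeng \cite{DG} work with a geometric model of that group and rely on \cite{PS} to remove the perturbation.

In the present proof, the $\eta$-invariant is traded for signatures by the classical signature theorem, and the rest is algebra. Injectivity of $\mu$ gives a manifold $W$ over $B\Gamma$ whose boundary consists of copies of $M\sqcup -M'$ and of products $X\times Y$ with $\sign(Y)=0$. The products have vanishing $\eta$-invariant, so we need only show that $\sign_\sigma(W)=k\sign(W)$. Up to homotopy, the de Rham complex of each boundary piece is a sum of two isotropic subcomplexes. For $M\sqcup -M'$ these are the graphs of $\pm h^*$, and for $X\times Y$ they come from the harmonic forms on $Y$. We call such a pair a \emph{Lagrangian splitting}. Using one of its halves as a boundary condition leads to our main step, which is proved as Theorem \ref{matrix} and holds for every group.

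\begin{theorem}
\label{intromatrix}
Let $W$ be a compact oriented even-dimensional manifold over $B\Gamma$ whose boundary has a Lagrangian splitting. There is an invertible self-adjoint matrix $T$ over $C^*\Gamma$ such that $\sign_\sigma(W)=\sign\sigma(T)$ for all finite-dimensional unitary representations $\sigma$.
\end{theorem}

Since $T$ is invertible, it has a class in $K_0(C^*\Gamma)$. Surjectivity of $\mu$ then forces $\sign\sigma(T)$ to depend only on the dimension of $\sigma$, which finishes the proof.

Several of these ideas have been used before. The plan of obtaining a bordism from the Novikov conjecture and closing it up to a Poincar\'e object is Weinberger's \cite{Wei}; he works with singular spaces and intersection homology. The reduction to products with manifolds of signature zero is that of \cite[Section 5]{PS}. Lagrangian boundary conditions go back to Cheeger \cite{Che}, and an algebraic capping of boundaries is used in \cite{LLK}. The matrix attached to a Poincar\'e complex is Mishchenko's signature \cite{Mis}, in the form given by Higson-Roe \cite{HRSur1}. L\"uck-Schick \cite[Section 2]{LS} apply surjectivity of $\mu$ to this signature in the $L^2$-setting. Our contribution is to treat both kinds of boundary piece by one elementary boundary condition, so that $T$ computes the twisted signatures of the smooth manifold $W$ itself.

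Beyond standard algebraic topology and Hodge theory, we quote three classical results. They are the Atiyah-Patodi-Singer signature theorem, the Mishchenko-Kasparov theorem on higher signatures, and the computation of rational oriented bordism.

The paper is arranged in four sections. Section \ref{prelim} recalls what we need about $\eta$-invariants and assembly. Lagrangian splittings are introduced in Section \ref{splittings}, and the matrix $T$ is constructed in Section \ref{matrixsection}. Section \ref{invariance} contains the construction of $W$ and the proof of Theorem \ref{main}.

\section{Preliminaries on $\eta$-invariants and assembly}
\label{prelim}

Manifolds are smooth, compact and oriented, but need not be connected. A manifold \emph{over $B\Gamma$} is a manifold $K$ with a map $u:K\to B\Gamma$, which we usually omit from the notation. It has a $\Gamma$-covering $\tilde K$, and a representation $\sigma:\Gamma\to U(k)$ gives a flat Hermitian bundle $F_\sigma\to K$. We write $\varepsilon$ for the trivial one-dimensional representation. The signature of a Hermitian form or matrix, degenerate or not, is the number of positive eigenvalues minus the number of negative ones.

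\subsection{The signature theorem}

On a Riemannian manifold of dimension $n$, let $D=d+d^*$ act on forms with values in $F_\sigma$. Let $\tau=i^{\lfloor (n+1)/2\rfloor}c(e_1)\cdots c(e_n)$ be Clifford multiplication by the normalized volume element. This self-adjoint involution commutes with $D$ for odd $n$ and anticommutes with $D$ for even $n$. On a closed odd-dimensional manifold $N$ over $B\Gamma$, the operator $\tau D$ consists of two copies of the odd signature operator of \cite{APS2}, up to a sign convention. We set
\[\eta_\sigma(N):=\tfrac12\eta_{\tau D}(0),\qquad \rho_\sigma(N):=\eta_\sigma(N)-k\,\eta_\varepsilon(N).\]
The invariant $\rho_\sigma$ is additive under disjoint union and changes sign with the orientation. Other normalizations, such as the one in \cite{DG}, differ by a constant factor and by dimensions of kernels. These dimensions are sums of twisted Betti numbers and hence homotopy invariant, so the choice does not affect Theorem \ref{main}.

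For a manifold $W$ of dimension $2m$ over $B\Gamma$, let $\sign_\sigma(W)$ be the signature of the Hermitian form $i^{m^2}\int_W\bar a\wedge b$ on $H^m(W,\partial W;F_\sigma)$. Put $\sign(W):=\sign_\varepsilon(W)$.

\begin{theorem}[{\cite[Theorems 2.2 and 2.4]{APS2}}]
\label{aps}
For an even-dimensional manifold $W$ over $B\Gamma$ and any metric on $\partial W$,
\[\rho_\sigma(\partial W)=\pm\big(k\sign(W)-\sign_\sigma(W)\big),\]
where the sign depends only on the dimension and on conventions.
\end{theorem}

The next lemma is a case of the well-known product formula (cf. \cite{Neu}).

\begin{lemma}
\label{product}
Let $X$ be a closed odd-dimensional manifold over $B\Gamma$, and let $Y$ be a closed manifold of dimension $4j$ and signature zero. Map $X\times Y$ to $B\Gamma$ through $X$ and give it a product metric. Then $\rho_\sigma(X\times Y)=0$.
\end{lemma}

\begin{proof}
On the product, $D=D_X\otimes 1+(-1)^{\deg}\otimes D_Y$ and $\tau=\tau_X\otimes\tau_Y$. Since $\sign(Y)=0$, the two eigenspaces of $\tau_Y$ in $\ker D_Y$ have equal dimension. Let $U$ be a unitary that exchanges them and equals $D_Y|D_Y|^{-1}$ on $(\ker D_Y)^\perp$. It commutes with $D_Y$ and anticommutes with $\tau_Y$. Hence $1\otimes U$ conjugates $\tau D$ to $-\tau D$, and $\eta_\sigma(X\times Y)=0$ for every $\sigma$.
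\end{proof}

\subsection{The assembly map}

The group $K_*(B\Gamma)$ is the direct limit of the $K$-homology groups of the finite subcomplexes of $B\Gamma$. The map $\mu$ is the index pairing with the Mishchenko bundle $E\Gamma\times_\Gamma C^*\Gamma$; for torsion-free $\Gamma$ it is the full Baum-Connes assembly map. We use one standard consequence of injectivity and one of surjectivity.

The higher signatures of a closed manifold $K$ over $B\Gamma$ are collected in the class
\[\ell(K):=u_*\big(L(K)\cap[K]\big)\in H_*(B\Gamma;\Q),\]
where $L(K)$ is the Hirzebruch class. The index of the signature operator in $K_*(C^*\Gamma)$ is an oriented homotopy invariant, and this gives the usual criterion for the Novikov conjecture.

\begin{theorem}[Mishchenko, Kasparov; see \cite{Kas,HS}]
\label{novikov}
Assume that $\mu$ is rationally injective. If $h:M'\to M$ is an orientation preserving homotopy equivalence of closed manifolds over $B\Gamma$, then $\ell(M')=\ell(M)$.
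\end{theorem}

A representation $\sigma:\Gamma\to U(k)$ extends to $C^*\Gamma$ and to matrices over it. It induces a map $\sigma_*:K_0(C^*\Gamma)\to K_0(M_k(\C))=\Z$.

\begin{lemma}
\label{surjective}
Assume that $\mu:K_0(B\Gamma)\to K_0(C^*\Gamma)$ is surjective. Then every invertible self-adjoint matrix $T$ over $C^*\Gamma$ satisfies $\sign\sigma(T)=k\sign\varepsilon(T)$.
\end{lemma}

\begin{proof}
The class $x=[\chi_{(0,\infty)}(T)]-[\chi_{(-\infty,0)}(T)]\in K_0(C^*\Gamma)$ satisfies $\sigma_*x=\sign\sigma(T)$. Write $x=\mu(y)$ with $y\in K_0(Z)$ for a finite subcomplex $Z\subseteq B\Gamma$. Then $\sigma_*x$ is the index pairing of $y$ with $[F_\sigma]\in K^0(Z)$. A flat bundle has vanishing rational Chern classes, so $[F_\sigma]-k[F_\varepsilon]$ is torsion in $K^0(Z)$ and pairs to zero with $y$. Thus $\sigma_*x=k\,\varepsilon_*x$.
\end{proof}

\section{Lagrangian splittings}
\label{splittings}

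\subsection{Forms on the covering}

Let $R=\C[\Gamma]$, with its usual involution. We call a cochain complex of right $R$-modules \emph{finite} if it is bounded, consists of projective modules, and is homotopy equivalent to a bounded complex of finitely generated free modules. A quasi-isomorphism between finite complexes is a homotopy equivalence. An extension of one finite complex by another splits in each degree, so it is a mapping cone and is again finite. For a complex $E$ we write $E^\vee:=\Hom_R(E,R)$ and $E_\sigma:=E\otimes_\sigma\C^k$.

For a manifold $K$ over $B\Gamma$, let $\Omega(K)$ be the complex of compactly supported complex-valued forms on $\tilde K$. It is a right $R$-module by $a\gamma:=\gamma^*a$. Let $\Omega(K,\partial K)$ be the kernel of the surjective pullback $\Omega(K)\to\Omega(\partial K)$, $a\mapsto a|_{\partial K}$. Define
\[\langle a,b\rangle_K:=\sum_{\gamma\in\Gamma}\Big(\int_{\tilde K}\bar a\wedge (b\gamma^{-1})\Big)\gamma\in R,\]
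which is zero unless the degrees $|a|$ and $|b|$ add up to $\dim K$. This pairing is $R$-linear in $b$ and satisfies $\langle a,b\rangle_K^*=(-1)^{|a||b|}\langle b,a\rangle_K$. Stokes' theorem reads
\begin{equation}
\label{stokes}
\langle da,b\rangle_K+(-1)^{|a|}\langle a,db\rangle_K=\langle a|_{\partial K},b|_{\partial K}\rangle_{\partial K}.
\end{equation}
We record three standard facts in this notation.

\begin{lemma}
\label{standard}
Let $K$ be a manifold over $B\Gamma$.
\begin{enumerate}
\item The complexes $\Omega(K)$ and $\Omega(K,\partial K)$ are finite.
\item $\Omega(K)_\sigma$ and $\Omega(K,\partial K)_\sigma$ are the absolute and relative de Rham complexes of $K$ with values in $F_\sigma$, and $\langle\cdot,\cdot\rangle_K$ induces the pairing $\int_K\bar a\wedge b$ on them.
\item The map $\Omega(K)\to\Omega(K,\partial K)^\vee$, $a\mapsto\langle a,\cdot\rangle_K$, is bijective on cohomology.
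\end{enumerate}
\end{lemma}

\begin{proof}
Choose a real $\varphi\in C_c^\infty(\tilde K)$ with $\sum_\gamma\varphi\gamma=1$. The $R$-linear map $a\mapsto\sum_\gamma\varphi\cdot(a\gamma^{-1})\otimes\gamma$ splits the multiplication map from the free module $\Omega(K)\otimes_\C R$ onto $\Omega(K)$. Hence $\Omega(K)$ is projective, and the same formula works for $\Omega(K,\partial K)$. Lift a smooth triangulation of $K$ to $\tilde K$. By de Rham's theorem, integration maps our complexes quasi-isomorphically to the absolute and relative simplicial cochains of finite support. These are finitely generated and free over $R$, which proves (1).

The identification in (2) sends $a\otimes v$ to the equivariant form $\sum_\gamma(a\gamma)\,\sigma(\gamma)^{-1}v$, and its inverse is multiplication by $\varphi$. The pairings correspond by unfolding the integral over $K$ to $\tilde K$.

By the proof of (1), $\Omega(K,\partial K)^\vee$ computes the homology of $(\tilde K,\partial\tilde K)$. The map in (3) is then, up to complex conjugation and signs, the Poincar\'e-Lefschetz isomorphism $H^p_c(\tilde K)\cong H_{\dim K-p}(\tilde K,\partial\tilde K)$.
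\end{proof}

\subsection{Definition and examples}

\begin{define}
\label{splitdef}
A \emph{Lagrangian splitting} of a closed manifold $N$ over $B\Gamma$ is a pair of finite subcomplexes $\Lambda_+,\Lambda_-\subseteq\Omega(N)$ such that
\begin{enumerate}
\item $\langle\cdot,\cdot\rangle_N$ vanishes on $\Lambda_+\times\Lambda_+$ and on $\Lambda_-\times\Lambda_-$;
\item the sum map $\Lambda_+\oplus\Lambda_-\to\Omega(N)$ is a quasi-isomorphism, and hence a homotopy equivalence.
\end{enumerate}
\end{define}

\begin{lemma}
\label{examples}
The following manifolds, and their disjoint unions, have Lagrangian splittings:
\begin{enumerate}
\item $M\sqcup -M'$, where $h:M'\to M$ is an orientation preserving homotopy equivalence of closed manifolds over $B\Gamma$;
\item $X\times Y$, where $X$ and $Y$ are as in Lemma \ref{product}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $h$ smooth. Its lift to the coverings is an equivariant proper homotopy equivalence of degree one. So $h^*:\Omega(M)\to\Omega(M')$ is a quasi-isomorphism that preserves the pairings. Take
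\[\Lambda_\pm:=\{(a,\pm h^*a):a\in\Omega(M)\}\cong\Omega(M).\]
The pairing vanishes on each because $M'$ carries the reversed orientation. The sum map is $(a,b)\mapsto(a+b,h^*(a-b))$, which is a quasi-isomorphism.

(2) Let $\mathcal H^*$ be the complex harmonic forms on $Y$. The form $\int_Y\bar a\wedge b$ on $\mathcal H^{2j}$ is nondegenerate of signature zero, so $\mathcal H^{2j}=L_+\oplus L_-$ with $L_\pm$ isotropic. Take
\[\Lambda_+:=\Omega(X)\otimes\big(L_+\oplus\mathcal H^{>2j}\big),\qquad\Lambda_-:=\Omega(X)\otimes\big(L_-\oplus\mathcal H^{<2j}\big).\]
These are finite sums of shifted copies of $\Omega(X)$. The two conditions of Definition \ref{splitdef} follow from Fubini's theorem and the K\"unneth theorem, respectively.

For a disjoint union, take direct sums.
\end{proof}

\section{The matrix $T$}
\label{matrixsection}

\subsection{The matrix of a Poincar\'e complex}

A \emph{Poincar\'e complex} of dimension $2m$ is a finite complex $E$ with pairings $q:E^p\times E^{2m-p}\to R$, $R$-linear in the second variable, such that
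\[q(a,b)^*=q(b,a),\qquad q(da,b)+q(a,db)=0,\]
and such that $E\to E^\vee$, $a\mapsto q(a,\cdot)$, is bijective on cohomology. Each $\sigma$ then gives a Hermitian form $q_\sigma$ on $H^*(E_\sigma)$. The following proposition is known \cite{Mis,HRSur1}; we include its proof.

\begin{prop}
\label{poincare}
For every Poincar\'e complex $(E,q)$ of dimension $2m$ there is an invertible self-adjoint matrix $T$ over $C^*\Gamma$ such that, for all $\sigma$, the form $q_\sigma$ on $H^m(E_\sigma)$ is nondegenerate and has signature $\sign\sigma(T)$.
\end{prop}

\begin{proof}
After pulling $q$ back along a homotopy equivalence, we may assume that $E$ is finitely generated and free, with a homogeneous basis. Then $d$ is a matrix over $R$, and $q(a,b)=(Sa)^*b$ for a self-adjoint matrix $S$. The hypotheses say that $Sd+d^*S=0$ and that $S:(E,d)\to(E,-d^*)$ is a quasi-isomorphism, hence a homotopy equivalence. Put $B=d+d^*$ and $T=B+S$.

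We claim that $B+tS$ is invertible over $C^*\Gamma$ for all $t>0$. The mapping cone of $tS$ is contractible. Its differential $\delta$ therefore satisfies $\delta\kappa+\kappa\delta=1$ for some matrix $\kappa$ over $R$, where
\[\delta=\begin{pmatrix}d&0\\ tS&d^*\end{pmatrix},\qquad \delta+\delta^*=\begin{pmatrix}B&tS\\ tS&B\end{pmatrix}.\]
Represent $C^*\Gamma$ faithfully on a Hilbert space. Since $\delta^2=0$, the vectors $\delta v$ and $\delta^*v$ are always orthogonal, and so
\[\|v\|^2=(\kappa v,\delta^*v)+(\delta v,\kappa^*v)\leq 2\|\kappa\|\,\|v\|\,\|(\delta+\delta^*)v\|.\]
Thus the self-adjoint operator $\delta+\delta^*$ is invertible. It is conjugate to the direct sum of $B+tS$ and $B-tS$, and the claim follows.

Now apply $\sigma$, keeping the same letters for the resulting complex matrices. By the claim, $\sign\sigma(T)=\sign(B+tS)$ for all $t>0$. Identify $H^*(E_\sigma)$ with $\ker B$. The compression $S_0$ of $S$ to $\ker B$ represents $q_\sigma$, and it is invertible because $S$ is a homotopy equivalence. Let $B_1$ be the restriction of $B$ to $(\ker B)^\perp$. Rescaling $\ker B$ by $t^{-1/2}$ shows that $B+tS$ is congruent to
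\[\begin{pmatrix}S_0&0\\0&B_1\end{pmatrix}+O(t^{1/2})\qquad(t\to0).\]
Hence $\sign\sigma(T)=\sign S_0+\sign B_1$. The last term is zero since $B_1$ anticommutes with $(-1)^{\deg}$. Finally, $S_0$ exchanges the degrees $p$ and $2m-p$, so only $H^m(E_\sigma)$ contributes to its signature.
\end{proof}

\subsection{The matrix of a manifold with boundary}

\begin{theorem}
\label{matrix}
Let $W$ be a manifold of dimension $2m$ over $B\Gamma$ whose boundary $N$ has a Lagrangian splitting. There is an invertible self-adjoint matrix $T$ over $C^*\Gamma$ such that $\sign_\sigma(W)=\sign\sigma(T)$ for all finite-dimensional unitary representations $\sigma$.
\end{theorem}

\begin{proof}
Put $\Lambda:=\Lambda_+$ and define
\[E:=\{a\in\Omega(W):a|_N\in\Lambda\},\qquad q(a,b):=i^{p(p-1)+m}\langle a,b\rangle_W\quad(p=|a|).\]
The complex $E$ is finite because of the exact sequence
\begin{equation}
\label{ses}
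0\to\Omega(W,N)\to E\to\Lambda\to0,
\end{equation}
which splits in each degree. The power of $i$ makes $q$ Hermitian. Since $\Lambda$ is isotropic, \eqref{stokes} gives $q(da,b)+q(a,db)=0$ on $E$. By Proposition \ref{poincare}, it remains to show that $(E,q)$ satisfies duality and that $q_\sigma$ has signature $\sign_\sigma(W)$ on $H^m(E_\sigma)$.

\emph{Duality.} By Definition \ref{splitdef} and Lemma \ref{standard}(3), the composition
\[\Lambda_+\oplus\Lambda_-\to\Omega(N)\to\Omega(N)^\vee\to\Lambda_+^\vee\oplus\Lambda_-^\vee\]
is bijective on cohomology. Its diagonal entries vanish, so $\Lambda_-\to\Lambda^\vee$ is bijective on cohomology as well. Moreover, $\Lambda_-\to Q:=\Omega(N)/\Lambda$ is a quasi-isomorphism. Hence $\langle\cdot,\cdot\rangle_N$ induces a bijection $H(Q)\to H(\Lambda^\vee)$.

The pairings map the long exact sequence of $0\to E\to\Omega(W)\to Q\to0$ to that of the dual of \eqref{ses}. Omitting degrees, we get
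\[\begin{CD}
H(Q)@>>>H(E)@>>>H(\Omega(W))@>>>H(Q)\\
@V{\cong}VV@VVV@V{\cong}VV@V{\cong}VV\\
H(\Lambda^\vee)@>>>H(E^\vee)@>>>H(\Omega(W,N)^\vee)@>>>H(\Lambda^\vee).
\end{CD}\]
The middle square commutes by definition. The other two commute up to sign by \eqref{stokes} with $b\in E$. For the left square, take $a\in\Omega(W)$ with $da\in E$; then the functionals $\langle da,\cdot\rangle_W$ and $\langle a|_N,\cdot|_N\rangle_N$ on $E$ differ by a coboundary. For the right square, take $a$ closed; then $\langle a,\cdot\rangle_W\in E^\vee$ has coboundary $\pm\langle a|_N,\cdot|_N\rangle_N$. The five lemma shows that $H(E)\to H(E^\vee)$ is bijective. Thus $(E,q)$ is a Poincar\'e complex.

\emph{Signature.} This is the usual argument for Novikov additivity. By \eqref{ses} and Lemma \ref{standard}(2), there is an exact sequence
\[H^m(W,N;F_\sigma)\xrightarrow{\ \iota\ }H^m(E_\sigma)\to H^m(\Lambda_\sigma).\]
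Let $I$ be the image of $\iota$. For $y\in H^m(E_\sigma)$ with image $y'\in H^m(W;F_\sigma)$ we have
\[q_\sigma(\iota x,y)=i^{m^2}\int_W\bar x\wedge y'.\]
In particular, the restriction of $q_\sigma$ to $I$ has signature $\sign_\sigma(W)$.

If $y\in I^\perp$, then $y'=0$ by Poincar\'e-Lefschetz duality, so $y$ maps to zero in $H^m(N;F_\sigma)$. The map $H^m(\Lambda_\sigma)\to H^m(N;F_\sigma)$ is injective, because the homotopy equivalence $\Lambda_+\oplus\Lambda_-\to\Omega(N)$ remains one after tensoring with $\C^k$. So $y$ maps to zero in $H^m(\Lambda_\sigma)$, that is, $y\in I$. This proves $I^\perp\subseteq I$.

Write $I=V\oplus I^\perp$. As $q_\sigma$ is nondegenerate, so are its restrictions to $V$ and $V^\perp$. The isotropic subspace $I^\perp$ of $V^\perp$ has half the dimension of $V^\perp$, so $V^\perp$ has signature zero. Therefore $H^m(E_\sigma)$, $V$ and $I$ all have signature $\sign_\sigma(W)$.
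\end{proof}

\section{Homotopy invariance of relative $\eta$-invariants}
\label{invariance}

\subsection{The bordism}

We use the following description of rational oriented bordism \cite[Chapter II]{CF}. The ring $\Omega^{SO}_*\otimes\Q$ is concentrated in degrees divisible by four. There are closed manifolds $X_\alpha$ over $B\Gamma$ whose fundamental classes map to a basis of $H_*(B\Gamma;\Q)$, and they form a basis of $\Omega^{SO}_*(B\Gamma)\otimes\Q$ as a module over $\Omega^{SO}_*\otimes\Q$.

\begin{lemma}[{cf. \cite[Section 5]{PS}}]
\label{bordism}
Let $M$ and $M'$ be closed manifolds over $B\Gamma$ of the same odd dimension, with $\ell(M)=\ell(M')$. Then there are an integer $r\geq1$ and a manifold $W$ over $B\Gamma$ such that
\begin{equation}
\label{boundary}
\partial W=r\,(M\sqcup -M')\sqcup\coprod_\alpha X_\alpha\times Y_\alpha,
\end{equation}
where the union is finite and each pair $X_\alpha,Y_\alpha$ is as in Lemma \ref{product}.
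\end{lemma}

\begin{proof}
Expand $[M]-[M']$ in the above basis, clear denominators, and multiply by a positive integer to remove torsion. This gives a relation
\[r\big([M]-[M']\big)+\sum_\alpha[X_\alpha\times Y_\alpha]=0\quad\text{in }\Omega^{SO}_*(B\Gamma),\]
and hence a manifold $W$ satisfying \eqref{boundary}. Each $Y_\alpha$ that occurs has dimension divisible by four, so the corresponding $X_\alpha$ has odd dimension.

The class $\ell$ is a bordism invariant. By multiplicativity of $L$ and Hirzebruch's signature theorem, $\ell(X_\alpha\times Y_\alpha)=\sign(Y_\alpha)\,\ell(X_\alpha)$. Applying $\ell$ to the relation therefore gives $\sum_\alpha\sign(Y_\alpha)\,\ell(X_\alpha)=0$. The classes $\ell(X_\alpha)$ are linearly independent, since their top-degree components are the images of the fundamental classes. Hence $\sign(Y_\alpha)=0$ for all $\alpha$.
\end{proof}

\subsection{Conclusion of the argument}

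\begin{proof}[Proof of Theorem \ref{main}]
Since $\mu$ is injective, Theorem \ref{novikov} gives $\ell(M)=\ell(M')$. Take $W$ as in Lemma \ref{bordism}. Its boundary has a Lagrangian splitting by Lemma \ref{examples}, so Theorem \ref{matrix} provides a matrix $T$. Since $\mu$ is surjective, Lemma \ref{surjective} gives
\[\sign_\sigma(W)=\sign\sigma(T)=k\sign\varepsilon(T)=k\sign(W).\]
Equip $\partial W$ with the given metrics on $M$ and $M'$ and with product metrics on the $X_\alpha\times Y_\alpha$. By Lemma \ref{product} and Theorem \ref{aps},
\[r\big(\rho_\sigma(M)-\rho_\sigma(M')\big)=\rho_\sigma(\partial W)=0.\qedhere\]
\end{proof}

\begin{remark}
Torsion-freeness served only to identify $\mu$ with the Baum-Connes map. The proof needs just the Novikov conjecture for $\Gamma$ and the equality $\sigma_*=k\,\varepsilon_*$ on $K_0(C^*\Gamma)$. It is specific to the signature operator, and does not address the companion results on positive scalar curvature in \cite{PS,HReta,DG}.
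\end{remark}

\end{document}
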